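\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\GH}{\bG_{\mathrm H}}
\newcommand{\GF}{\bG_{\mathrm F}}
\newcommand{\GS}{\bG_{\mathrm S}}
\newcommand{\hdim}{\operatorname{dim}_{\mathcal H}}
\newcommand{\fdim}{\operatorname{dim}_{\mathrm F}}
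\newcommand{\spt}{\operatorname{spt}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\st}{\,:\,}

\title{On the descriptive complexity of\\ Borel and analytic Salem sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcone and Valenti proved that being Salem is a $\bP^0_3$-complete property of closed subsets of $\R^d$. We determine the exact complexity of this property at every level of the Borel hierarchy and for analytic sets. For $F_\sigma$ sets it is still $\bP^0_3$-complete. For $G_\delta$ sets it is complete for the countable intersections of unions of an analytic and a coanalytic set. If $\bG$ is $\bS^0_\alpha$ or $\bP^0_\alpha$ with $\alpha\ge3$, or $\bS^1_1$, then for $\bG$ sets it is $\Game\bG$-complete, where $\Game$ is the game quantifier. In each case, including the closed one, we prove more: we describe all pairs of functions that occur as the Fourier and Hausdorff dimensions of the sections of a set in the class. The main tools are a game that characterizes the Fourier dimension of an arbitrary set, and a compact Salem set whose subsets of positive Fourier dimension encode strategies.
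\end{abstract}

{\small\noindent 2020 \textit{Mathematics Subject Classification}: Primary 03E15; Secondary 03E60, 28A78, 42B10.}

\tableofcontents

\section{Introduction}

The Fourier dimension $\fdim(A)$ of a set $A\subset\R^d$ measures how fast the Fourier transform of a probability measure with support in $A$ can decay. It is at most the Hausdorff dimension $\hdim(A)$, and the sets for which equality holds are the \emph{Salem sets}. Fractal examples come from random constructions, beginning with Salem \cite{Salem}, and from Diophantine approximation, as in the work of Kaufman \cite{Kaufman} and of Fraser and Hambrook \cite{FH}. K\"orner \cite{Korner} showed that, for compact subsets of the line, all pairs of values $0\le\fdim\le\hdim\le1$ occur.

The descriptive set theory of Hausdorff dimension was studied by Mattila and Mauldin \cite{MM}, and that of Fourier dimension by Marcone and Valenti \cite{MV}. The main theorem of \cite{MV}, obtained with Reimann and Slaman in the case of $[0,1]$, is that the Salem sets form a $\bP^0_3$-complete subset of the hyperspace of closed subsets of $[0,1]^d$, or of $\R^d$. The sequel \cite{MVeff} proves the lightface version and computes the Weihrauch degrees of the two dimensions. Both papers concern closed sets, while many natural Salem sets, such as the limsup sets of Diophantine approximation, are not closed.

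Beyond closed sets the situation is understood on the Hausdorff side. Kjos-Hanssen and Reimann \cite{KR} showed, in Cantor space, that having positive $s$-dimensional Hausdorff measure is $\Sigma^0_2$-complete for $\Pi^0_1$ and $\Sigma^0_2$ classes, and $\Sigma^1_1$-complete for $\Pi^0_2$ and $\Sigma^1_1$ classes. Thus the complexity stops growing at the $G_\delta$ level. We know of no corresponding result for the Fourier dimension or for the Salem property.

Here we extend the theorem of Marcone and Valenti to all Borel classes and to the analytic sets, and we strengthen its conclusion. Open sets are trivially Salem, so we omit them. To each remaining class $\bG$ we attach three classes $\GH,\GF,\GS$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
$\bG$ & $\GH$ (Hausdorff) & $\GF$ (Fourier) & $\GS$ (Salem)\\
\hline
$\bP^0_1$, \ $\bS^0_2$ & $\bS^0_2$ & $\bS^0_2$ & $\bP^0_3$\\
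$\bP^0_2$ & $\bS^1_1$ & $\bS^1_1$ & $\bL$\\
$\bS^0_\alpha$, $\bP^0_\alpha$ ($3\le\alpha<\omega_1$), \ $\bS^1_1$ & $\bS^1_1$ & $\Game\bG$ & $\Game\bG$\\
\hline
\end{tabular}
\end{center}
The class $\bL$ consists of the sets $\bigcap_n(P_n\cup R_n)$ with $P_n$ analytic and $R_n$ coanalytic, and $\Game$ is the game quantifier. We write $U_x=\{t\st(x,t)\in U\}$ for sections, and $\K(X)$ for the space of compact subsets of $X$ with the Vietoris topology. The complexity of a property of $\bG$ sets is that of its set of codes (see Section~\ref{sec:background}).

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\bG$ be a class in the first column of the table.
\begin{enumerate}
\item[(1)] For $f,g\colon\Cantor\to[0,d]$ the following are equivalent:
\begin{itemize}
\item there is $U\in\bG(\Cantor\times\R^d)$ with $\fdim(U_x)=f(x)$ and $\hdim(U_x)=g(x)$ for all $x$;
\item $f\le g$, and $\{f>p\}\in\GF$ and $\{g>p\}\in\GH$ for all $p\in[0,d)$.
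\end{itemize}
If $\bG=\bP^0_1$, the map $x\mapsto U_x$ can be chosen to be a continuous map into $\K([0,1]^d)$.
\item[(2)] For $\bG$ subsets of $\R^d$, being Salem is $\GS$-complete. For each $p\in[0,d)$, the condition $\fdim>p$ is $\GF$-complete and the condition $\hdim>p$ is $\GH$-complete.
\end{enumerate}
\end{theorem}

Part (2) for closed sets is the result of \cite{MV}, and its Hausdorff column is essentially that of \cite{KR}. The theorem shows that the Fourier dimension behaves quite differently from the Hausdorff dimension. From the $G_\delta$ level on, its complexity increases strictly through all $\omega_1$ levels of the Borel hierarchy. On Borel sets it nevertheless stays within $\bD^1_2$, although the definition only gives the bound $\bS^1_2$. Theorem~\ref{thm:main} is proved in ZFC. Under analytic determinacy it implies that being Salem is $\bP^1_2$-complete for analytic sets.

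Section~\ref{sec:background} collects the preliminaries and derives part (2) from part (1). Section~\ref{sec:sets} constructs the compact sets behind all the lower bounds, and Sections~\ref{sec:closed}, \ref{sec:gdelta} and \ref{sec:borel} treat the three rows of the table. The upper bound in the last row rests on a game for the Fourier dimension. Games for the Hausdorff dimension were introduced by Das, Fishman, Simmons and Urba\'nski \cite{DFSU} and developed by Crone, Fishman and Jackson \cite{CFJ}. Ours has the same cut-and-choose format, with rules that control Fourier transforms in place of the number of choices. The classes $\Game\bS^0_\alpha$ have appeared before as lower bounds in topological dimension theory, in work of Debs and Saint Raymond \cite{DSR}.

\section{Background}\label{sec:background}

We refer to \cite{Mattila} for geometric measure theory and to \cite{Kechris} for descriptive set theory. Spaces of probability measures carry the weak topology.

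Put $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot t}\,d\mu(t)$. As in \cite{MV}, $\fdim(A)$ is the supremum of the $s\in[0,d]$ such that $|\widehat\mu(\xi)|=O(|\xi|^{-s/2})$ for some probability measure $\mu$ with $\spt\mu\subset A$. This is called the compact Fourier dimension in \cite{EPS}. The variant that only asks for $\mu(A)=1$ is discussed in Section~\ref{sec:final}. Both dimensions of the empty set are $0$. Both are monotone and invariant under similarities, and $\fdim\le\hdim$.

A probability measure $\mu$ is \emph{$(s,c)$-Frostman} if $\mu(B)\le c\rho^s$ for every open ball $B$ of any radius $\rho$. For fixed $s,c$ this is a closed condition on $\mu$. We use the following known results.
\begin{enumerate}
\item[(F1)] If $A$ is analytic and $p\ge0$, then $\hdim(A)>p$ iff $\mu(A)>0$ for some $(s,c)$-Frostman measure $\mu$ with $s>p$ rational and $c\in\N$. One can then take $\mu$ supported on a compact subset of $A$. This combines Frostman's lemma \cite[Thm.\ 8.8]{Mattila} with the theorem of Davies \cite{Davies}.
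\item[(F2)] If $U\subset\Cantor\times\R^d$ is analytic, so is the set of pairs $(x,\mu)$, with $\mu$ a probability measure, such that $\mu(U_x)>r$. Here $r$ is any real number \cite[Sec.\ 29.E]{Kechris}.
\item[(F3)] If the sets $A_n\subset\R^d$ are closed, then $\fdim(\bigcup_nA_n)=\sup_n\fdim(A_n)$ \cite[Prop.\ 5]{EPS}.
\item[(F4)] Let $Y$ be a real function of $N$ independent random variables that changes by at most $b$ when one variable is changed. Then $\Pr(|Y-\mathbb EY|\ge y)\le2\exp(-2y^2/(Nb^2))$ for $y>0$ \cite{McDiarmid}.
\end{enumerate}

We identify an integrable function $\varphi$ with the measure $\varphi\,dt$. For $0<s\le d$, a finite signed measure $\mu$ and a smooth $\Z^d$-periodic function $w$ with Fourier coefficients $\widehat w(k)$, let
\[
\|\mu\|_s=\sup_{\xi\in\R^d}(1+|\xi|)^{s/2}|\widehat\mu(\xi)|,\qquad
[w]_s=\sup_{k\in\Z^d}(1+|k|)^{s/2}|\widehat w(k)|.
\]
These quantities are non-decreasing in $s$, and $|\mu(\R^d)|\le\|\mu\|_s$. The condition $\|\mu\|_s\le c$ is closed among probability measures. Let $\M_s$ be the set of non-zero finite positive measures $\mu$ with compact support such that $|\widehat\mu(\xi)|=o(|\xi|^{-s/2})$. Fix a smooth $\psi\ge0$ with integral $1$ supported in the unit ball, and let $\psi_\delta(t)=\delta^{-d}\psi(t/\delta)$.

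The next two lemmas are standard; compare \cite[Lem.\ 1]{EPS} and \cite{Bluhm}.

\begin{lemma}\label{lem:product}
For each $\varphi\in C_c^\infty(\R^d)$ there is a finite constant $\|\varphi\|_*$ such that, for all $s,\mu,w$ as above,
\[ \|\varphi\mu\|_s\le\|\varphi\|_*\|\mu\|_s\qquad\text{and}\qquad\|\varphi w\|_s\le\|\varphi\|_*[w]_s. \]
\end{lemma}
\begin{proof}
We have $\widehat{\varphi\mu}(\xi)=\int\widehat\varphi(\xi-\eta)\widehat\mu(\eta)\,d\eta$ and $\widehat{\varphi w}(\xi)=\sum_k\widehat\varphi(\xi-k)\widehat w(k)$. The function $R(\eta)=(1+|\eta|)^{d/2}|\widehat\varphi(\eta)|$ decreases rapidly. Since $1+|\xi|\le(1+|\xi-\eta|)(1+|\eta|)$, we can take $\|\varphi\|_*=\int R+\sup_\xi\sum_kR(\xi-k)$.
\end{proof}

\begin{lemma}\label{lem:measures}
Let $0<s\le d$.
\begin{enumerate}
\item[(i)] If $\mu\in\M_s$, then $\|\mu*\psi_\delta-\mu\|_s\to0$ as $\delta\to0$.
\item[(ii)] If $\mu\in\M_s$, $0\le\varphi\in C_c^\infty(\R^d)$ and $\varphi\mu\ne0$, then $\varphi\mu\in\M_s$.
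\item[(iii)] If $s<\fdim(A)$, then $A$ contains the support of a measure in $\M_s$. If $A$ contains such a support, then $s\le\fdim(A)$.
\item[(iv)] Let $K_0\supset K_1\supset\cdots$ be compact and let $\Phi_n\ge0$ be smooth with support in $K_n$. If $(\Phi_n)$ is Cauchy for $\|\cdot\|_s$ and $\inf_n\int\Phi_n>0$, then $\bigcap_nK_n$ contains the support of a measure in $\M_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\mu\mapsto(1+|\xi|)^{s/2}\widehat\mu(\xi)$ turns $\|\cdot\|_s$ into the supremum norm. The decay condition in $\M_s$ says that the image of $\mu$ lies in $C_0(\R^d)$. Hence this condition holds for functions in $C_c^\infty(\R^d)$ and passes to limits in norm.

Item (i) holds because $\widehat\psi(\delta\xi)-1$ is bounded by $2$ and tends to $0$ uniformly on compact sets. By (i) and Lemma~\ref{lem:product}, $\varphi\cdot(\mu*\psi_\delta)\to\varphi\mu$ in norm, which gives (ii). For the first claim of (iii), take a probability measure with support in $A$ and finite $\|\cdot\|_{s'}$ for some $s'>s$, multiply it by a bump function and use Lemma~\ref{lem:product}. The second claim follows by normalizing the measure.

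In (iv) the masses are bounded, so a subsequence of $(\Phi_n)$ converges weakly to a non-zero positive measure $\mu$ supported in $\bigcap_nK_n$. Along this subsequence $\widehat{\Phi_n}\to\widehat\mu$ pointwise. The Cauchy condition then gives $\|\Phi_n-\mu\|_s\to0$, so $\mu\in\M_s$.
\end{proof}

As in \cite{MV}, we combine countably many sets by placing them in cubes that shrink to a point. Let $I_j=[2^{-2j-1},2^{-2j}]^d$ and let $\iota_j$ be a similarity of $[0,1]^d$ onto $I_j$.

\begin{lemma}\label{lem:glue}
Let $A_j\subset[0,1]^d$ for $j\in\N$, and let $A$ be $\bigcup_j\iota_j(A_j)$, with or without the origin added. Then $\hdim(A)=\sup_j\hdim(A_j)$ and $\fdim(A)=\sup_j\fdim(A_j)$.
\end{lemma}
\begin{proof}
Only the upper bound for $\fdim(A)$ needs proof. A measure $\mu\in\M_s$ supported in $A$ is not a point mass, so $\mu(I_j)>0$ for some $j$. Multiply it by a smooth cutoff that is $1$ on $I_j$ and $0$ on the other cubes and at the origin. By Lemma~\ref{lem:measures}(ii) we get a measure in $\M_s$ supported in $\iota_j(A_j)$.
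\end{proof}

We turn to descriptive set theory. For $W\subset\Cantor\times\Baire$ and $x\in\Cantor$, consider the game in which players I and II alternately choose natural numbers $y(0),y(1),\dots$, with I moving first, and I wins iff $y\in W_x$. One defines
\[ \Game W=\{x\st\text{I has a winning strategy for }W_x\},\qquad\Game\bG=\{\Game W\st W\in\bG\}; \]
see \cite[Sec.\ 6D]{Moschovakis}. Let $\bG$ be a class in the last row of the table. Then $\Game\bG$ is closed under continuous preimages. It is closed under countable unions and intersections, since I, respectively II, can choose an index in a preliminary move. It contains $\bS^1_1$ and $\bP^1_1$, since either player can be asked to produce a witness for an analytic statement.

For each $\bG$ in the table fix $\mathcal U\in\bG(\Cantor\times\R^d)$ such that for every $U\in\bG(\Cantor\times\R^d)$ there is a continuous $h\colon\Cantor\to\Cantor$ with $U_x=\mathcal U_{h(x)}$ for all $x$. To obtain one, take a $\Cantor$-universal set for $\bG(\Cantor\times\R^d)$ and identify $\Cantor\times\Cantor$ with $\Cantor$. We call $x$ a \emph{code} of $\mathcal U_x$. A property of $\bG$ sets is \emph{$\bG'$-complete} if the set of codes of the sets having it belongs to $\bG'$, and every $\bG'$ subset of $\Cantor$ is a continuous preimage of this set of codes. This does not depend on the choice of $\mathcal U$.

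\begin{lemma}\label{lem:complete}
For each $\bG$, part (1) of Theorem~\ref{thm:main} implies part (2).
\end{lemma}
\begin{proof}
In each row of the table, $\GH\subset\GF$ and both classes are closed under countable unions and finite intersections. Moreover, $\GS$ consists exactly of the sets
\begin{equation}\label{eq:S}
S=\bigcap_n\big(P_n\cup(\Cantor\setminus Q_n)\big),\qquad P_n\in\GF,\quad Q_n\in\GH.
\end{equation}
The upper bounds follow by applying (1) to $\mathcal U$, because for $f\le g$ we have $\{f=g\}=\bigcap_{r\in\Q}(\{f>r\}\cup\{g\le r\})$.

Given $S$ as in \eqref{eq:S}, put
\[ f=d\sum_{n\ge0}2^{-n-1}\mathbf 1_{P_n\cap Q_n},\qquad g=d\sum_{n\ge0}2^{-n-1}\mathbf 1_{Q_n}. \]
Then $f\le g$ and $S=\{f=g\}$. Each set $\{g>p\}$ is a countable union of finite intersections of the $Q_n$, so it is in $\GH$. Likewise $\{f>p\}\in\GF$. By (1) there is $U\in\bG$ such that $U_x$ is Salem iff $x\in S$, and the corresponding map $h$ is the required reduction. For the other two claims use $(f,g)=(d\mathbf 1_P,d)$ with $P\in\GF$ and $(f,g)=(0,d\mathbf 1_Q)$ with $Q\in\GH$.
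\end{proof}

\section{Coding strategies into Salem sets}\label{sec:sets}

The goal of this section is a compact set whose points carry two kinds of digits. A subset of maximal Fourier dimension can prescribe the digits of one kind at will, while no subset of positive Fourier dimension can restrict more than finitely many digits of the other kind.

Let $\Omega=\{0,1,2\}\times\{0,1\}^2$, and write elements of $\Omega^\N$ as $z=((a_n,b_n,c_n))_{n\in\N}$. A \emph{strategy on $\Omega$} is a map $\sigma$ from the non-empty finite sequences over $\{0,1,2\}$ to $\{0,1\}^2$. Its set of runs is the compact set
\[ Z_\sigma=\{z\in\Omega^\N\st(b_n,c_n)=\sigma(a_0,\dots,a_n)\text{ for all }n\}. \]
Concatenation is denoted by juxtaposition, so $uZ_\sigma=\{uz\st z\in Z_\sigma\}$ for a finite word $u$ over $\Omega$.

\begin{theorem}\label{thm:coding}
For every $r\in(0,d]$ there are a compact Salem set $C_r\subset[0,1]^d$ of dimension $r$ and a continuous map $\theta\colon C_r\to\Omega^\N$ such that:
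\begin{enumerate}
\item[(a)] $\fdim(\theta^{-1}(Z_\sigma))=r$ for every strategy $\sigma$;
\item[(b)] if $A\subset C_r$ and $\fdim(A)>0$, then $uZ_\sigma\subset\theta(A)$ for some finite word $u$ and some strategy $\sigma$.
\end{enumerate}
\end{theorem}

For (a) we multiply repeatedly by periodic functions with small Fourier coefficients, which is Kaufman's method \cite{Kaufman,Bluhm}. We choose these functions at random, in the tradition of \cite{Salem,Korner}. The additional feature we need is that several of them have disjoint supports. The idea behind (b) is the classical fact that a measure with Fourier decay cannot avoid a periodic family of intervals at arbitrarily small scales; see \cite[Ex.\ 7]{EPS} for a quantitative use of it.

\begin{lemma}\label{lem:blocks}
Let $0<s<r\le d$ and $\varepsilon>0$. There are smooth $\Z^d$-periodic functions $w_0,\dots,w_{11}\ge0$ with pairwise disjoint supports such that $[w_l-1]_s\le\varepsilon$ for each $l$, and
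\[ \mathcal H^r_\infty\Big([0,1]^d\cap\bigcup_l\spt w_l\Big)\le\varepsilon, \]
where $\mathcal H^r_\infty$ is the Hausdorff content.
\end{lemma}
\begin{proof}
Fix $\beta\in(s,r)$ and $\eta>0$ with $(1+\eta)s<\beta$. Let $\delta>0$ be small and $N=\lceil\delta^{-\beta}\rceil$, so that $N\delta^d\le N\delta^r\to0$ as $\delta\to0$. Choose independent uniformly distributed points $X_1,\dots,X_N$ in the torus $\R^d/\Z^d$, and let $\rho(t)$ be the distance from $t$ to $\{X_1,\dots,X_N\}$. For $0\le l\le11$ put
\[ E_l=\{t\in\R^d/\Z^d\st4l\delta\le\rho(t)<(4l+1)\delta\}. \]
If $v$ is the volume of the unit ball, then each $t$ belongs to $E_l$ with the same probability
\[ m_l=\big(1-v(4l\delta)^d\big)^N-\big(1-v((4l+1)\delta)^d\big)^N. \]
By the mean value theorem, $m_l\ge Nv\delta^d(1-v(48\delta)^d)^{N-1}\ge Nv\delta^d/2$ for small $\delta$.

For $k\in\Z^d$ let $Y_l(k)=m_l^{-1}\int_{E_l}e^{-2\pi ik\cdot t}\,dt$. By Fubini's theorem, $\mathbb EY_l(0)=1$ and $\mathbb EY_l(k)=0$ for $k\ne0$. Moving one $X_j$ alters $E_l$ only inside two balls of radius $48\delta$. Hence it changes $Y_l(k)$ by at most $c/N$, where $c=4\cdot48^d$. Applying (F4) to the real and imaginary parts, we see that the inequality
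\begin{equation}\label{eq:deviation}
|Y_l(k)-\mathbb EY_l(k)|\le2N^{-1/2}\log(1/\delta)
\end{equation}
fails with probability at most $4\exp(-2c^{-2}\log^2(1/\delta))$. There are $O(\delta^{-(1+\eta)d})$ pairs $(l,k)$ with $|k|\le\delta^{-1-\eta}$. So, for small $\delta$, we can fix the points $X_j$ in such a way that \eqref{eq:deviation} holds for all these pairs. In particular $|Y_l(k)|\le Y_l(0)\le2$ for all $k\in\Z^d$.

Regard $E_l$ as a periodic subset of $\R^d$ and put $w_l=m_l^{-1}\mathbf 1_{E_l}*\psi_\delta$. Its support lies in $\{(4l-1)\delta\le\rho\le(4l+2)\delta\}$, and these sets are pairwise disjoint. Inside $[0,1]^d$ they are covered by at most $3^dN$ balls of radius $48\delta$. The Hausdorff content in the statement is therefore $O(N\delta^r)$, which tends to $0$.

The $k$-th Fourier coefficient of $w_l-1$ is $\widehat\psi(\delta k)(Y_l(k)-\mathbb EY_l(k))$. If $|k|\le\delta^{-1-\eta}$, then by \eqref{eq:deviation} its product with $(1+|k|)^{s/2}$ is
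\[ O\big(\delta^{(\beta-(1+\eta)s)/2}\log(1/\delta)\big). \]
If $|k|>\delta^{-1-\eta}$, then $\delta|k|\ge|k|^{\eta/(1+\eta)}$. Since $\widehat\psi$ decreases rapidly, the coefficient is $O(|k|^{-d})$ uniformly in $\delta$, and its product with $(1+|k|)^{s/2}$ is $O(\delta^{d/2})$. Hence $[w_l-1]_s\le\varepsilon$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Fix smooth $1$-periodic functions $h_a,\gamma_a\colon\R\to[0,1]$, for $a\in\{0,1,2\}$, such that
\begin{itemize}
\item $h_0+h_1+h_2=1$;
\item $\gamma_a$ vanishes on $\spt h_{a'}$ whenever $a'\ne a$;
\item all the $\gamma_a$ have the same mean $\kappa\in(0,1/3]$.
\end{itemize}
For instance, take a partition of unity with $h_a=1$ near $a/3$, and let $\gamma_a$ be a narrow bump at $a/3$. Put $\lambda=\kappa/8$, so that $\lambda<1/12=1/|\Omega|$. Fix also positive numbers $s_0<s_1<\cdots$ converging to $r$.

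We define by recursion on $n$ pairwise disjoint compact sets $J_u$, for $u\in\Omega^n$, and smooth functions $\varphi_u\ge0$ with $\spt\varphi_u\subset J_u$. Empty sets and zero functions are allowed. Let $J_\emptyset=[0,1]^d$ and choose $\varphi_\emptyset$ with integral $1$. Given level $n$, make the following choices in order.
\begin{enumerate}
\item For $u\in\Omega^n$ choose $\chi_u\in C_c^\infty(\R^d)$ equal to $1$ on $J_u$ and to $0$ on the other sets of level $n$.
\item Choose a positive integer $N_n$ such that
\begin{equation}\label{eq:N}
\|\chi_u\|_*\,N_n^{-1/(n+1)}\le\frac{\lambda^n}{n+1}\qquad\text{for all }u\in\Omega^n.
\end{equation}
Put $h_{n,a}(t)=h_a(N_nt_1)$, where $t_1$ is the first coordinate of $t$.
\item Choose $0<\varepsilon_n\le2^{-n}$ such that
\begin{equation}\label{eq:eps}
\varepsilon_n\sum_{u\in\Omega^n}\sum_{a=0}^2\|\varphi_uh_{n,a}\|_*\le2^{-n-2}.
\end{equation}
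Let $w_{n,e}$, for $e\in\Omega$, be the twelve functions given by Lemma~\ref{lem:blocks} for $s_n$, $r$ and $\varepsilon_n$.
\end{enumerate}
For $u\in\Omega^n$ and $e=(a,b,c)\in\Omega$ define
\[ J_{ue}=\{t\in J_u\cap\spt w_{n,e}\st N_nt_1\in\spt h_a\},\qquad\varphi_{ue}=\varphi_u\,h_{n,a}\,w_{n,e}. \]
The new sets are pairwise disjoint because the supports of the $w_{n,e}$ are.

Let $C_r=\bigcap_n\bigcup_{u\in\Omega^n}J_u$. For $t\in C_r$ let $\theta(t)$ be the unique $z$ such that $t\in J_u$ for every initial segment $u$ of $z$. The sets $J_u\cap C_r$ are clopen in $C_r$, so $\theta$ is continuous. Since $\mathcal H^r_\infty(C_r)\le\varepsilon_n$ for all $n$, we have $\hdim(C_r)\le r$. Thus (a) will also show that $C_r$ is Salem of dimension $r$.

\emph{Proof of (a).} Let $T_n$ be the set of initial segments of length $n$ of the elements of $Z_\sigma$, and put
\[ \Phi_n=\sum_{u\in T_n}\varphi_u,\qquad K_n=\bigcup_{u\in T_n}J_u. \]
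Then $\spt\Phi_n\subset K_n$, and the $K_n$ decrease to $\theta^{-1}(Z_\sigma)$. For each $u\in T_n$ and each $a$ there is exactly one letter $e(u,a)$ with first coordinate $a$ that extends $u$ to an element of $T_{n+1}$. As $\sum_ah_{n,a}=1$,
\[ \Phi_{n+1}-\Phi_n=\sum_{u\in T_n}\sum_{a=0}^2\varphi_uh_{n,a}\cdot(w_{n,e(u,a)}-1). \]
Lemma~\ref{lem:product} and \eqref{eq:eps} give $\|\Phi_{n+1}-\Phi_n\|_{s_n}\le2^{-n-2}$. Hence $\int\Phi_n\ge1/2$ for all $n$, and $(\Phi_n)$ is Cauchy for $\|\cdot\|_s$ whenever $0<s<r$. By Lemma~\ref{lem:measures}(iv), $\fdim(\theta^{-1}(Z_\sigma))\ge r$. The reverse inequality follows from $\hdim(C_r)\le r$.

\emph{Proof of (b).} Take $s>0$ and a probability measure $\mu$ with $\spt\mu\subset A$ and $\|\mu\|_s<\infty$. Let $L=\max_a\sum_{j\in\Z}|\widehat{\gamma_a}(j)|$, and fix $u\in\Omega^n$ and $a\in\{0,1,2\}$. On $C_r$, the function $\chi_u(t)\gamma_a(N_nt_1)$ takes values in $[0,1]$ and vanishes outside the four sets $J_{u(a,b,c)}$. Expanding $\gamma_a$ in its Fourier series and using Lemma~\ref{lem:product}, we get
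\begin{align*}
\sum_{b,c}\mu(J_{u(a,b,c)})&\ge\int\chi_u(t)\gamma_a(N_nt_1)\,d\mu(t)
=\sum_{j\in\Z}\widehat{\gamma_a}(j)\,\widehat{\chi_u\mu}(-jN_n,0,\dots,0)\\
&\ge\kappa\,\mu(J_u)-L\|\mu\|_s\|\chi_u\|_*N_n^{-s/2}.
\end{align*}
Choose $n_0$ with $1/(n_0+1)\le s/2$ and $L\|\mu\|_s/(n_0+1)\le\kappa/2$. By \eqref{eq:N}, for $n\ge n_0$ the subtracted term is at most $\kappa\lambda^n/2$.

Call $u\in\Omega^n$ \emph{heavy} if $n\ge n_0$ and $\mu(J_u)\ge\lambda^n$. If $u$ is heavy, the sum above is at least $\kappa\lambda^n/2=4\lambda^{n+1}$. So for every $a$ there are $b,c$ such that $u(a,b,c)$ is heavy. Since $\lambda<1/|\Omega|$, there is a heavy word $u$ of length $n_0$. Choosing heavy extensions recursively defines a strategy $\sigma$ such that, for each $z\in uZ_\sigma$, all initial segments $v$ of $z$ of length at least $n_0$ are heavy. The compact sets $J_v\cap\spt\mu$ are then non-empty and decreasing. Any point $t$ in their intersection lies in $A$ and has $\theta(t)=z$.
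\end{proof}

We also need sets that contribute to the Hausdorff dimension only. They are obtained by restricting binary digits, much as in \cite{KR}.

\begin{lemma}\label{lem:digits}
For every $r\in(0,d]$ there are a compact set $D_r\subset[0,1]^d$ with $\fdim(D_r)=0$ and $\hdim(D_r)=r$, and a continuous map $\zeta\colon D_r\to\Cantor$ such that $\hdim(\zeta^{-1}(y))=r$ for every $y\in\Cantor$.
\end{lemma}
\begin{proof}
Choose a set $T$ of positive integers with asymptotic density $r/d$ that contains no number of the form $4^k+1$, $4^k+2$ or $4^k+3$. Let $D_r$ consist of the points with coordinates $t_i=\sum_{n\ge1}e_{i,n}2^{-n}$, where the digits $e_{i,n}$ with $n\in T$ and the digits $e_{1,4^k+3}$ are arbitrary in $\{0,1\}$, and all other digits are $0$. Each expansion has infinitely many zeros, so the map from digits to points is injective. By compactness it is a homeomorphism onto $D_r$. Put $\zeta(t)(k)=e_{1,4^k+3}$.

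The set $D_r$ meets $2^{rn+o(n)}$ half-open dyadic cubes of side $2^{-n}$, so $\hdim(D_r)\le r$. Choosing the digits with $n\in T$ by independent fair coin tosses defines a probability measure on $\zeta^{-1}(y)$ that gives each such cube mass at most $2^{-rn+o(n)}$. Hence $\hdim(\zeta^{-1}(y))\ge r$.

Finally, let $M=2^{4^k}$. For $t\in D_r$ the fractional part of $Mt_1$ lies in $[0,1/4]$. Therefore $|\widehat\mu(M,0,\dots,0)|\ge\cos(\pi/4)$ for every probability measure $\mu$ on $D_r$ and every $k$, and $\fdim(D_r)=0$.
\end{proof}

\section{The complexity of closed and $F_\sigma$ Salem sets}\label{sec:closed}

The upper bounds follow from (F3) and the compactness argument of \cite{MV}, which we recall.

\begin{proposition}\label{prop:upper1}
If $U\subset\Cantor\times\R^d$ is $\bS^0_2$ and $p\in[0,d)$, then $\{x\st\fdim(U_x)>p\}$ and $\{x\st\hdim(U_x)>p\}$ are $\bS^0_2$.
\end{proposition}
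\begin{proof}
The set $U$ is a countable union of compact sets. By (F3) and the countable stability of $\hdim$, we may assume that $U$ is a compact subset of $\Cantor\times B$ for a closed ball $B$. The pairs $(x,\mu)$, with $\mu$ a probability measure on $B$, form a compact space. In it the condition $\mu(U_x)=1$ is closed, as it says that $(\delta_x\otimes\mu)(U)\ge1$. Intersect it with the closed condition $\|\mu\|_s\le c$, or with the condition that $\mu$ is $(s,c)$-Frostman, and project to $\Cantor$. The result is compact. The two sets in the statement are the unions of these projections over all rational $s\in(p,d)$ and all $c\in\N$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $f\le g$ be functions from $\Cantor$ to $[0,d]$ such that all the sets $\{f>p\}$ and $\{g>p\}$ are $\bS^0_2$. There is a continuous map $\Psi\colon\Cantor\to\K([0,1]^d)$ with $\fdim(\Psi(x))=f(x)$ and $\hdim(\Psi(x))=g(x)$ for all $x$.
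\end{theorem}
\begin{proof}
For rational $r\in(0,d)$ write $\{f>r\}=\bigcup_mF_{r,m}$ and $\{g>r\}=\bigcup_mG_{r,m}$, with $F_{r,m}$ and $G_{r,m}$ closed. List all pairs $(F_{r,m},C_r)$ and $(G_{r,m},D_r)$ as $(F_j,L_j)_{j\in\N}$.

Choose non-empty finite sets $L_{j,n}\subset L_j$ converging to $L_j$ as $n\to\infty$. If $x\in F_j$, let $\Psi_j(x)=L_j$. Otherwise let $\Psi_j(x)=L_{j,n}$, where $n$ is least such that no element of $F_j$ has the same first $n$ bits as $x$. The map $\Psi_j$ is locally constant outside $F_j$. It is continuous at the points of $F_j$, since $n$ tends to infinity as we approach them. As the cubes $I_j$ shrink to the origin,
\[ \Psi(x)=\{0\}\cup\bigcup_j\iota_j(\Psi_j(x)) \]
is compact and depends continuously on $x$.

Finite sets have both dimensions $0$. A copy of $C_r$ is placed in $\Psi(x)$ exactly when $r<f(x)$, and a copy of $D_r$ exactly when $r<g(x)$. By Lemma~\ref{lem:glue}, $\fdim(\Psi(x))=f(x)$ and $\hdim(\Psi(x))=\max\{f(x),g(x)\}=g(x)$.
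\end{proof}

The set $\{(x,t)\st t\in\Psi(x)\}$ is closed. So Proposition~\ref{prop:upper1}, Theorem~\ref{thm:closed} and Lemma~\ref{lem:complete} prove Theorem~\ref{thm:main} for $\bP^0_1$ and $\bS^0_2$. Since $\Psi$ is continuous, the functions used in Lemma~\ref{lem:complete} also recover the $\bP^0_3$-hardness of the Salem sets in $\K([0,1]^d)$ proved in \cite{MV}.

\section{The complexity of $G_\delta$ Salem sets}\label{sec:gdelta}

We again start from the upper bounds.

\begin{proposition}\label{prop:upper2}
Let $U\subset\Cantor\times\R^d$ and $p\in[0,d)$.
\begin{enumerate}
\item[(i)] If $U$ is analytic, then $\{x\st\hdim(U_x)>p\}$ is analytic.
\item[(ii)] If $U$ is $\bP^0_2$, then $\{x\st\fdim(U_x)>p\}$ is analytic.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (i) follows from (F1) and (F2). For (ii), by Lemma~\ref{lem:measures}(iii) we have $\fdim(U_x)>p$ iff there are a rational $s\in(p,d)$, a number $c\in\N$, a set $K\in\K(\R^d)$ and a probability measure $\mu$ such that
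\[ \{x\}\times K\subset U,\qquad\mu(K)=1,\qquad\|\mu\|_s\le c. \]
For open $U$ the first condition is open in $(x,K)$, so here it is $\bP^0_2$. The other two conditions are closed.
\end{proof}

The next lemma reduces the lower bounds, in this section and the following one, to a construction inside a single $C_r$. Recall that every analytic subset of $\Cantor$ is the projection of a $\bP^0_2$ subset of $\Cantor\times\Cantor$ on the first coordinate.

\begin{lemma}\label{lem:assemble}
Let $\bG$ be in the second or third row of the table. Let $f\le g$ be functions from $\Cantor$ to $[0,d]$ such that all the sets $\{g>p\}$ are analytic. Suppose that for each rational $r\in(0,d)$ there is a $\bG$ set $U^r\subset\Cantor\times C_r$ such that
\begin{enumerate}
\item[(i)] $\fdim(U^r_x)=r$ if $f(x)>r$, and $\fdim(U^r_x)=0$ otherwise;
\item[(ii)] $U^r_x=\emptyset$ if $g(x)\le r$.
\end{enumerate}
Then there is $U\in\bG(\Cantor\times\R^d)$ with $\fdim(U_x)=f(x)$ and $\hdim(U_x)=g(x)$ for all $x$.
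\end{lemma}
\begin{proof}
Let $H^r\subset\Cantor\times\Cantor$ be a $\bP^0_2$ set with projection $\{g>r\}$, and put
\[ V^r=\{(x,t)\in\Cantor\times D_r\st(x,\zeta(t))\in H^r\}. \]
This set is $\bP^0_2$. By Lemma~\ref{lem:digits}, $V^r_x$ always has Fourier dimension $0$. It has Hausdorff dimension $r$ if $g(x)>r$, and it is empty otherwise.

List all the sets $U^r$ and $V^r$ in a sequence, and move the $j$-th one into $\Cantor\times I_j$ by $\mathrm{id}\times\iota_j$. Call the resulting set $S_j$, and let $U=\bigcup_jS_j$. We can also write
\[ U=\Big(\Cantor\times\bigcup_jI_j\Big)\cap\bigcap_j\Big(S_j\cup\big(\Cantor\times(\R^d\setminus I_j)\big)\Big). \]
The set $\bigcup_jI_j$ is $\bP^0_2$, and $\bG$ is closed under countable unions or under countable intersections. Hence $U\in\bG$.

By (i) and Lemma~\ref{lem:glue}, $\fdim(U_x)=f(x)$. The supremum of the $\hdim(V^r_x)$ is $g(x)$. By (ii), every non-empty $U^r_x$ has Hausdorff dimension at most $r<g(x)$. Therefore $\hdim(U_x)=g(x)$.
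\end{proof}

\begin{theorem}\label{thm:gdelta}
Theorem~\ref{thm:main} holds for $\bG=\bP^0_2$. In particular, being Salem is $\bL$-complete for $G_\delta$ subsets of $\R^d$.
\end{theorem}
\begin{proof}
The conditions in part (1) are necessary by Proposition~\ref{prop:upper2}. Suppose that $f$ and $g$ satisfy them, and fix a rational $r\in(0,d)$. For $t\in C_r$ let $c(t)\in\Cantor$ be the sequence of third coordinates of $\theta(t)$. Take a $\bP^0_2$ set $H$ with projection $\{f>r\}$ and define the $\bP^0_2$ set
\[ U^r=\{(x,t)\in\Cantor\times C_r\st(x,c(t))\in H\}. \]
If $f(x)\le r$, then $U^r_x=\emptyset$. If $f(x)>r$, choose $y$ with $(x,y)\in H$ and let $\sigma(a_0,\dots,a_n)=(0,y(n))$. Then $\theta^{-1}(Z_\sigma)\subset U^r_x\subset C_r$, so $\fdim(U^r_x)=r$ by Theorem~\ref{thm:coding}(a). Now apply Lemmas~\ref{lem:assemble} and~\ref{lem:complete}.
\end{proof}

The class $\bL$ contains all finite Boolean combinations of analytic sets. It has a universal set, so it is not closed under complements. Consequently the set of codes of $G_\delta$ Salem sets is not such a Boolean combination. In particular it is neither analytic nor coanalytic.

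\section{The complexity of Borel and analytic Salem sets}\label{sec:borel}

For more complicated $U$ the condition $\{x\}\times K\subset U$ need not be Borel. For Borel $U$ it is coanalytic, and the proof of Proposition~\ref{prop:upper2} only yields the bound $\bS^1_2$. To improve on this, we let one player reveal a measure gradually, and only near a point selected by the opponent.

Fix $s\in(0,d)$. A \emph{rational ball} is a closed ball with rational center and positive rational radius. For each rational ball $B$ consider the non-zero smooth functions $\varphi\ge0$ supported in the interior of $B$. With the distance given by $\|\cdot\|_s$, they embed isometrically in the separable space $C_0(\R^d)$. Fix a countable dense set $\mathcal D_B$ of them. By Lemma~\ref{lem:measures}(i), every $\nu\in\M_s$ supported in the interior of $B$ is a limit in $\|\cdot\|_s$ of elements of $\mathcal D_B$.

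\begin{definition}
A \emph{piece} is a triple $(B,\varphi,\varepsilon)$, where $B$ is a rational ball, $\varphi\in\mathcal D_B$ and $\varepsilon$ is a positive rational. It \emph{approximates} $\nu\in\M_s$ if $\spt\nu$ lies in the interior of $B$ and $\|\varphi-\nu\|_s<\varepsilon$. A \emph{splitting} of it is a non-empty finite list of pieces $(B_i,\varphi_i,\varepsilon_i)$ such that each $B_i$ is contained in $B$ and has at most half its radius, and
\begin{equation}\label{eq:split}
\Big\|\varphi-\sum_i\varphi_i\Big\|_s+\sum_i\varepsilon_i\le\varepsilon.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:split}
If a piece approximates $\nu\in\M_s$, then it has a splitting each of whose members approximates some $\nu_i\in\M_s$ with $\spt\nu_i\subset\spt\nu$. In particular, every piece has a splitting.
\end{lemma}
\begin{proof}
Let $(B,\varphi,\varepsilon)$ be the piece. Cover $\spt\nu$ by the interiors of finitely many rational balls $B_i\subset B$ of at most half the radius of $B$. A smooth partition of unity gives $\nu=\sum_i\nu_i$, with $\nu_i$ supported in the interior of $B_i$. Discard the zero terms, and let $m$ be the number of remaining ones. They belong to $\M_s$ by Lemma~\ref{lem:measures}(ii). Choose a rational $\eta>0$ with $\|\varphi-\nu\|_s+2m\eta\le\varepsilon$, and choose $\varphi_i\in\mathcal D_{B_i}$ with $\|\varphi_i-\nu_i\|_s<\eta$. The pieces $(B_i,\varphi_i,\eta)$ are as required. The last claim holds because every piece approximates its own function $\varphi$.
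\end{proof}

\begin{definition}
For $A\subset\R^d$, the game $\mathcal G_s(A)$ is played as follows. Player I starts with a piece $(B,\varphi,\varepsilon)$ such that $\varepsilon<\int\varphi$. In each round, I plays a splitting of the current piece and II selects one of its members, which becomes the current piece. The balls of the successive pieces shrink to a point, called the \emph{outcome}. Player I wins iff the outcome is in $A$.
\end{definition}

\begin{theorem}\label{thm:game}
For every set $A\subset\R^d$, player I has a winning strategy in $\mathcal G_s(A)$ iff $A$ contains the support of a measure in $\M_s$. Hence, with $\sup\emptyset=0$,
\[ \fdim(A)=\sup\{s\in\Q\cap(0,d)\st\text{I has a winning strategy in }\mathcal G_s(A)\}. \]
\end{theorem}
\begin{proof}
Suppose that $\mu\in\M_s$ and $\spt\mu\subset A$. Player I starts with a piece $(B,\varphi,\varepsilon)$ that approximates $\mu$ and has $\varepsilon<\mu(\R^d)/2$. This is legal, since $\int\varphi>\mu(\R^d)-\varepsilon>\varepsilon$. By Lemma~\ref{lem:split}, I can ensure that every later piece approximates a non-zero measure supported in $\spt\mu$. All the balls then meet the closed set $\spt\mu$, so the outcome lies in $\spt\mu\subset A$.

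Conversely, fix a winning strategy for I. The finite sequences of choices that II can make against it form a finitely branching tree $T$. Let $T_n$ be its $n$-th level, and let $(B_u,\varphi_u,\varepsilon_u)$ be the current piece after the choices $u$. Put
\[ \Phi_n=\sum_{u\in T_n}\varphi_u,\qquad E_n=\sum_{u\in T_n}\varepsilon_u,\qquad K_n=\bigcup_{u\in T_n}B_u. \]
Summing \eqref{eq:split} over $T_n$ gives $\|\Phi_{n+1}-\Phi_n\|_s\le E_n-E_{n+1}$, and so
\[ \sum_n\|\Phi_{n+1}-\Phi_n\|_s\le\varepsilon_\emptyset<\int\Phi_0. \]
Thus $(\Phi_n)$ is Cauchy and $\inf_n\int\Phi_n>0$. By Lemma~\ref{lem:measures}(iv), $\bigcap_nK_n$ contains the support of a measure in $\M_s$. If $t\in\bigcap_nK_n$, then $\{u\in T\st t\in B_u\}$ is an infinite subtree of $T$, and by K\"onig's lemma it has an infinite branch. So $t$ is the outcome of a run that follows the strategy, and $t\in A$.

The formula for $\fdim(A)$ now follows from Lemma~\ref{lem:measures}(iii).
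\end{proof}

For the rest of this section, $\bG$ is $\bS^0_\alpha$ or $\bP^0_\alpha$ with $\alpha\ge3$, or $\bS^1_1$. Each of these classes contains $\bS^0_2\cup\bP^0_2$ and is closed under finite unions and intersections. Also, the preimage of a $\bG$ set under a continuous map defined on a $\bP^0_2$ set is in $\bG$.

\begin{proposition}\label{prop:upper3}
If $U\in\bG(\Cantor\times\R^d)$ and $p\in[0,d)$, then $\{x\st\fdim(U_x)>p\}\in\Game\bG$.
\end{proposition}
\begin{proof}
Regard the initial piece and its splitting as a single move of I. At each position of $\mathcal G_s(A)$ the set of legal moves is countable, non-empty by Lemma~\ref{lem:split}, and independent of $A$. Fix a surjection from $\N$ onto each of these sets. Every $y\in\Baire$ then describes a legal run, whose outcome $\pi_s(y)$ depends continuously on $y$. Strategies transfer in both directions, so I wins $\mathcal G_s(A)$ iff I wins the game on $\N$ with payoff set $\pi_s^{-1}(A)$. By Theorem~\ref{thm:game},
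\[ \{x\st\fdim(U_x)>p\}=\bigcup_{s\in\Q\cap(p,d)}\Game\{(x,y)\st(x,\pi_s(y))\in U\}, \]
and this set is in $\Game\bG$.
\end{proof}

We now show that this bound is optimal, by simulating an arbitrary game inside $C_r$. The digits $a_n$ record the moves of II, and the digits $b_n$ those of I. Theorem~\ref{thm:coding}(b) gives no control over the initial word $u$. We therefore let II restart the game by playing $a_n=2$, at the price of losing if this happens infinitely often.

\begin{lemma}\label{lem:simulate}
Let $r\in(0,d]$ and $P\subset Q\subset\Cantor$, with $P\in\Game\bG$ and $Q$ analytic. There is a $\bG$ set $U\subset\Cantor\times C_r$ such that $\fdim(U_x)=r$ for $x\in P$, $\fdim(U_x)=0$ for $x\notin P$, and $U_x=\emptyset$ for $x\notin Q$.
\end{lemma}
\begin{proof}
Write $P=\Game W$ with $W\in\bG$.

\emph{Step 1: a game with binary moves.} We use the usual unary coding. In round $n$, let II play a bit $a_n$ and then let I play a bit $b_n$. Divide the rounds of a run $w=((a_n,b_n))_n$ into consecutive blocks numbered $0,1,2,\dots$. An even-numbered block ends with its first round in which $b_n=1$, and an odd-numbered block ends with its first round in which $a_n=1$. Let $D$ be the $\bP^0_2$ set of runs in which every block ends. For $w\in D$ let $y_w(i)$ be the length of block $i$ minus one; the map $w\mapsto y_w$ is continuous on $D$. Let $S$ be the $\bS^0_2$ set of runs in which some odd-numbered block begins and never ends. Then
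\[ W'=\{(x,w)\st w\in S,\text{ or }w\in D\text{ and }(x,y_w)\in W\} \]
is in $\bG$. We claim that $x\in P$ iff I has a winning strategy in the binary game with payoff set $W'_x$.

Given a winning strategy for $W_x$, player I uses it to decide the length of each even-numbered block from the lengths of the earlier blocks. The resulting run is either in $S$, or in $D$ with $y_w\in W_x$.

Conversely, let $\tau$ be a winning strategy for $W'_x$. In the game on $\N$, player I simulates a binary run that follows $\tau$. Each move of II is entered as an odd-numbered block of the corresponding length. During even-numbered blocks the bits $a_n$ are set to $0$. Each such block ends, since otherwise a run following $\tau$ would lie outside $S\cup D$, and its length determines the next move of I. The simulated run $w$ is in $D\cap W'_x$, so the actual run $y_w$ is in $W_x$. This proves the claim.

\emph{Step 2: restarts.} For $m\in\N$ let $R_m$ be the set of $z\in\Omega^\N$ such that $a_n\ne2$ for all $n\ge m$, and either $m=0$ or $a_{m-1}=2$. These sets are closed and pairwise disjoint. For $z\in R_m$ let $z^{[m]}$ be the binary run $((a_n,b_n))_{n\ge m}$. Define
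\[ V=\{(x,z)\st(\forall m)(z\in R_m\rightarrow(x,z^{[m]})\in W')\}. \]
This is a countable intersection of $\bG$ sets. As the $R_m$ are disjoint, it is also the union of the $\bP^0_2$ set $\Cantor\times(\Omega^\N\setminus\bigcup_mR_m)$ and the $\bG$ sets $\{(x,z)\st z\in R_m,\ (x,z^{[m]})\in W'\}$. One of the two descriptions shows that $V\in\bG$.

Let $H\subset\Cantor\times\Cantor$ be a $\bP^0_2$ set with projection $Q$, and again let $c(t)$ be the sequence of third coordinates of $\theta(t)$. Put
\[ U=\{(x,t)\in\Cantor\times C_r\st(x,\theta(t))\in V\text{ and }(x,c(t))\in H\}. \]
Then $U\in\bG$, and $U_x=\emptyset$ for $x\notin Q$.

\emph{Step 3: the Fourier dimension of the sections.} Let $x\in P$. Take a winning strategy $\tau$ for $W'_x$, viewed as a function of the bits played by II, and set $\tau(\emptyset)=0$. Since $P\subset Q$, there is $y$ with $(x,y)\in H$. Define
\[ \sigma(a_0,\dots,a_n)=(\tau(v),y(n)), \]
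where $v$ is the longest final segment of $(a_0,\dots,a_n)$ containing no $2$. If $z\in Z_\sigma\cap R_m$, then $z^{[m]}$ follows $\tau$. Hence $Z_\sigma\subset V_x$ and $\theta^{-1}(Z_\sigma)\subset U_x$. By Theorem~\ref{thm:coding}(a), $\fdim(U_x)=r$.

Conversely, suppose that $\fdim(U_x)>0$. By Theorem~\ref{thm:coding}(b) there are $u$ and $\sigma$ with $uZ_\sigma\subset\theta(U_x)\subset V_x$. Let $m=|u|+1$. For a binary word $v$ let $\tau(v)$ be the first coordinate of $\sigma(2v)$, where $2v$ is $v$ preceded by the digit $2$. Every binary run that follows $\tau$ equals $z^{[m]}$ for some $z\in uZ_\sigma\cap R_m$, and so it belongs to $W'_x$. Thus $\tau$ is winning, and $x\in P$ by Step 1.
\end{proof}

\begin{theorem}\label{thm:borel}
Theorem~\ref{thm:main} holds when $\bG$ is $\bS^0_\alpha$ or $\bP^0_\alpha$ with $3\le\alpha<\omega_1$, or $\bS^1_1$. In particular, being Salem is $\Game\bG$-complete for $\bG$ subsets of $\R^d$.
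\end{theorem}
\begin{proof}
The conditions in part (1) are necessary by Propositions~\ref{prop:upper2}(i) and~\ref{prop:upper3}. If $f$ and $g$ satisfy them, then Lemma~\ref{lem:simulate} with $P=\{f>r\}$ and $Q=\{g>r\}$ provides the sets $U^r$ required in Lemma~\ref{lem:assemble}. Part (2) follows by Lemma~\ref{lem:complete}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Standard properties of the game quantifier locate these complexities in the projective hierarchy.

\begin{corollary}
\begin{enumerate}
\item[(i)] For every Borel set $U\subset\Cantor\times\R^d$, the set $\{x\st U_x\text{ is Salem}\}$ is $\bD^1_2$.
\item[(ii)] For $\alpha\ge3$, neither of the sets of codes of $\bS^0_\alpha$ Salem sets and of $\bP^0_\alpha$ Salem sets is Wadge reducible to the other. Both lie strictly below the corresponding sets for any larger $\alpha$.
\item[(iii)] For analytic sets, being Salem is $\bP^1_2$-hard. If all analytic games are determined, it is $\bP^1_2$-complete.
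\end{enumerate}
\end{corollary}
\begin{proof}
If $W$ is Borel, then $\Game W$ is $\bS^1_2$ by counting quantifiers. By Borel determinacy \cite[Thm.\ 20.5]{Kechris}, the complements of the $\Game\bS^0_\alpha$ sets are exactly the $\Game\bP^0_\alpha$ sets. This gives (i). Applying $\Game$ to a universal $\bG$ set gives a universal $\Game\bG$ set, so none of these classes is closed under complements. This gives (ii).

For (iii), a $\bP^1_2$ set has the form $\{x\st(\forall y)\,(x,y)\in W\}$ with $W$ analytic. Letting II play $y$ shows that it is in $\Game\bS^1_1$. Under analytic determinacy, I wins an analytic game iff for every strategy of II some run following it is won by I. This is a $\bP^1_2$ condition.
\end{proof}

\section{Final remarks}\label{sec:final}

Part (1) of Theorem~\ref{thm:main} settles the complexity of other conditions as well. For $q\in(0,d]$, the functions $q\sum_n2^{-n-1}\mathbf 1_{P_n}$ show that $\fdim\ge q$ is complete for the countable intersections of $\GF$ sets. This class is $\bP^0_3$, $\bS^1_1$ and $\Game\bG$ in the three rows of the table. Likewise $\hdim\ge q$ is $\bP^0_3$-complete in the first row and $\bS^1_1$-complete in the other two.

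Some authors, including those of \cite{EPS}, define the Fourier dimension by asking for $\mu(A)=1$ in place of $\spt\mu\subset A$. Denote this variant by $\fdim^*$. It lies between $\fdim$ and $\hdim$ on analytic sets, and it agrees with $\fdim$ on closed sets. For this variant the growth of complexity stops at the $G_\delta$ level.

\begin{proposition}
Let $\bG$ be in the second or third row of the table. Theorem~\ref{thm:main} holds for $\fdim^*$, and for the corresponding notion of Salem set, with $\GH=\GF=\bS^1_1$ and $\GS=\bL$.
\end{proposition}
\begin{proof}
If $U$ is analytic, the condition $\mu(U_x)=1$ is analytic by (F2), being the intersection of the conditions $\mu(U_x)>1-1/n$. So all the sets $\{x\st\fdim^*(U_x)>p\}$ are analytic, and the conditions in part (1) are necessary.

For the converse it suffices to show that the $\bP^0_2$ set $U$ built in Theorem~\ref{thm:gdelta} satisfies $\fdim^*(U_x)\le f(x)$. Let $\mu(U_x)=1$ and $\|\mu\|_s<\infty$ with $s>0$, and choose $j$ with $\mu(I_j)>0$. The restriction of $\mu$ to $I_j$ is obtained by a smooth cutoff, so it also has finite norm. It is supported on the copy of some $C_r$ or $D_r$ placed in $I_j$. The second case is impossible, as $\fdim(D_r)=0$. In the first case $s\le r$ and $U^r_x\ne\emptyset$, which in that construction means $r<f(x)$. Part (2) follows as in Lemma~\ref{lem:complete}.
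\end{proof}

Property (F3) fails for $\fdim^*$ \cite[Ex.\ 7]{EPS}, so Proposition~\ref{prop:upper1} does not apply to it. We have not treated this variant for $F_\sigma$ sets.

\end{document}
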